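\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\L{\mathbb{L}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\tr{\mathop{\rm tr}\nolimits}
\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}
\newenvironment{proof}{\rm\trivlist\item[\hskip\labelsep{\it Proof}:]}{\hfill$\Box$\endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\sc Convex bodies in $\H^{n+1}$ and the Schouten tensor:\\[0.2cm]
the horospherical Brunn--Minkowski inequality with a ball}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Keywords: Brunn--Minkowski inequality, modified quermassintegrals, horospherical convexity, Schouten tensor, curvature flows.

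\begin{abstract}
Li and Xu have conjectured a Brunn--Minkowski inequality for the modified quermassintegrals $\widetilde W_k$ of $p$-sums of horospherically convex bodies in $\H^{n+1}$, where $1/2\le p\le 2$. We have three aims. The first is to prove this conjecture, with its equality case, when one body is arbitrary and the other is a ball of any center and radius. We do this for all $n\ge2$, all $1\le k\le n$ and the whole range of $p$. The second is to obtain the family of sharp weighted Alexandrov--Fenchel inequalities on which this result rests. These come from a monotonicity formula for conformal metrics on $\S^n$, and for $k<n$ they fail as soon as $p>2$. The third is to show that the shifted curvature flow of Hu, Li and Wei converges even when its center lies outside the body. We do not prove the conjecture for two arbitrary bodies, nor for $k=0$.
\end{abstract}

\section{Introduction}

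Much of Euclidean convexity grows out of one question: \emph{if the sizes of two convex bodies are known, how large must their sum be?} The Brunn--Minkowski inequality answers it for the volume, and the Alexandrov--Fenchel theory does so for the other quermassintegrals.

In $\H^{n+1}$ points cannot be added, but support functions can. A body $K$ that is an intersection of horoballs has a \emph{horospherical support function} $u_K$ on $\S^n$. Extending a construction of Gallego, Solanes and Teufel \cite{GST}, Li and Xu \cite{LX} defined the \emph{$p$-sum} $a\cdot K+_p b\cdot L$ as the body whose support function $u$ is given by
\begin{equation}\label{sum}
e^{pu}=a\,e^{pu_K}+b\,e^{pu_L},\qquad \tfrac12\le p\le2,\quad a,b\ge0,\quad a+b\ge1 .
\end{equation}
(A different sum, built from horocycles of $\H^2$, is studied in \cite{AK}.) The matching notions of size are the \emph{modified quermassintegrals} $\widetilde W_0,\dots,\widetilde W_n$ of Andrews, Chen and Wei \cite{ACW}. Let $r_k(K)$ be the radius of the ball with the same $\widetilde W_k$ as $K$. Li and Xu conjectured that
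\begin{equation}\label{conj}
e^{p\,r_k(a\cdot K+_pb\cdot L)}\ \ge\ a\,e^{p\,r_k(K)}+b\,e^{p\,r_k(L)},\qquad k=0,\dots,n .
\end{equation}
They verified several special cases, including that of two balls. They also observed that the inequalities of \cite{ACW} are the derivative of \eqref{conj} when $L=K$, and that a weighted inequality of Hu, Li and Wei \cite{HLW} is its derivative when $p=1$ and $L$ is a point. See \cite{Zha} for recent work on such one-body inequalities without smoothness.

Our main aim is the following result (Theorem \ref{main}): \emph{inequality \eqref{conj} holds for all $n\ge 2$, $1\le k\le n$ and $1/2\le p\le2$ whenever $L$ is a ball or a point, in any position with respect to $K$.} To our knowledge, this has not been proved before for the full range of $p$. It falls short of the whole conjecture, and we indicate at the end where the method stops.

For the Euclidean sum, the case of a ball reduces to classical inequalities for one body, since adding a ball just produces a parallel body. This is not so for \eqref{sum}: the outcome depends on where the center of the ball lies, and it is in general not parallel to $K$. Our second aim is to prove the inequality that controls this operation. Let $\rho$ be the distance to an arbitrary point $o$, let $\nu$ and $\kappa=(\kappa_1,\dots,\kappa_n)$ be the outer normal and the principal curvatures of $\partial K$, and put $f=\cosh\rho-\langle\nabla\cosh\rho,\nu\rangle$. We shall see in Theorem \ref{weighted} that
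\begin{equation}\label{intro}
\int_{\partial K}(1-f^p)\,E_k(\kappa-1)\,dA\ \le\ |\S^n|\,(1-e^{-pr})\,e^{-kr}\sinh^{n-k}r,\qquad r=r_k(K),
\end{equation}
where $E_k$ is the normalized $k$-th elementary symmetric function. For $p=1$ this strengthens the lower bound for $\int fE_k(\kappa-1)\,dA$ in \cite{HLW}. For $p\ne1$ the weight is no longer linear in $\nu$, and new terms of indefinite sign appear when it is differentiated.

These terms are best handled on $\S^n$. By work of Espinar, G\'alvez and Mira \cite{EGM}, the curvature radii of $\partial K$ are, up to a shift, the eigenvalues of the Schouten tensor of the conformal metric $e^{-2u_K}g_0$. In this metric the derivative of the left side of \eqref{intro} along the flow of \cite{HLW} becomes a sum of two terms. One has a sign when $p\le2$, and the other has a sign when $p\ge1/2$. Thus both endpoints in the conjecture of Li and Xu are visible in a single formula.

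The flow of \cite{HLW} belongs to the family of locally constrained flows initiated in \cite{GL}, and the convergence theorem that we quote asks that $o$ lie inside $K$. Our third aim is to remove this restriction, which is what allows the ball in \eqref{conj} to be placed anywhere.

In Section 2 we set up the passage from bodies to conformal metrics and collect the identities that we need. Section 3 treats the flow with an arbitrary center. Section 4 contains the monotonicity formula, inequality \eqref{intro}, and its failure for $p>2$. The Brunn--Minkowski inequality is deduced in Section 5.

\section{Convex bodies and conformal metrics}

Throughout the paper $n\ge2$, $1\le k\le n$, and $m:=n-k\in\{0,\dots,n-1\}$.

\subsection*{The support function and the Schouten tensor}

We view $\H^{n+1}$ as the upper unit hyperboloid of the Minkowski space $\L^{n+2}$, with origin $o=(1,0,\dots,0)$, and we write $\rho$ for the distance to $o$.

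\begin{defi}
A \emph{body} is a compact domain $K\subset\H^{n+1}$ with smooth connected boundary whose principal curvatures satisfy $\kappa_i>1$. The sign is chosen so that a sphere of radius $r$ has $\kappa_i=\coth r$.
\end{defi}

For $X\in\partial K$ with outer unit normal $\nu$, write the null vector $X-\nu$ as $e^{-u}(1,z)$ with $z\in\S^n$. The hyperbolic Gauss map $X\mapsto z$ is a diffeomorphism, so $u$ is a function on $\S^n$. This is the \emph{support function} of $K$, and
$$K=\{X\in\H^{n+1}:\ -\langle X,(1,z)\rangle\le e^{u(z)}\ \text{ for all }z\in\S^n\}.$$
The ball of radius $r$ about $o$ has $u\equiv r$, and $u\equiv0$ represents the point $o$. Moreover, $\rho\le\max u$ on $K$, and $o$ is interior to $K$ if and only if $u>0$.

Let $g_0$ be the round metric. To any $u\in C^\infty(\S^n)$ we attach the metric $g=e^{-2u}g_0$, its Schouten tensor
\begin{equation}\label{sch}
{\rm Sch}_g=\nabla_0^2u+du\otimes du+\tfrac12\left(1-|du|_0^2\right)g_0
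\end{equation}
(for $n=2$ this is a definition), and the tensor $R={\rm Sch}_g-\frac12g$. From now on, derivatives, norms and the volume element $dv$ refer to $g$ unless they carry the index $0$. Symmetric tensors are identified with endomorphisms by means of $g$, and $A\cdot B=\tr(AB)$. We also put
\begin{equation}\label{fvs}
f=e^{-u},\qquad v=\nabla u,\qquad s=\frac f2\left(|v|^2+f^{-2}-1\right),\qquad V=s+f .
\end{equation}

The next statement is the dictionary of \cite{EGM}, which builds on Epstein's envelopes of horospheres \cite{Eps}. For the orientation used here see \cite{ACW} and \cite{LX}.

\begin{teo}[\cite{EGM,ACW}]\label{dic}
The map $K\mapsto u$ is a bijection from the set of bodies onto the set of smooth functions with $R>0$. The eigenvalues of $R$ are $R_i=1/(\kappa_i-1)$, and on $\partial K$
$$dA=\det R\ dv,\qquad \cosh\rho=V,\qquad \langle\nabla\cosh\rho,\nu\rangle=s .$$
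A deformation of $\partial K$ with normal speed $\sigma$ corresponds to $\partial_tu=\sigma$.
\end{teo}

We shall also use that $R$ is a Codazzi tensor, and that the plane spanned by two of its eigenvectors $e_i,e_j$ has curvature $1+R_i+R_j$. These are the Codazzi and Gauss equations of the immersion $X-\nu$ in $\L^{n+2}$, whose induced metric is $g$.

\subsection*{Quermassintegrals and sums}

Let $E_j=E_j(R)$ be the $j$-th elementary symmetric function of $R$, normalized by $E_j(I)=1$, with $E_0=1$ and $E_{-1}=0$. Theorem \ref{dic} gives $E_k(\kappa-1)\,dA=E_m\,dv$. All that we need about $\widetilde W_k$ is that it increases under inclusion and that, up to a constant factor,
\begin{equation}\label{varW}
\frac d{dt}\widetilde W_k=\int_{\S^n}\sigma E_m\,dv\qquad\text{when }\partial_tu=\sigma
\end{equation}
(see \cite{ACW}). In particular $r_k(K)>0$ is well defined, and the derivative of $\widetilde W_k$ along concentric balls is
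$$J(r)=|\S^n|\,e^{-kr}\sinh^mr .$$

The sum \eqref{sum} does not depend on the origin \cite{LX}. If $L$ is a ball and we take its center as $o$, then $e^{pu_L}$ is a constant $\ge1$. The following special case of a result in \cite{LX} therefore suffices for us.

\begin{lem}\label{adm}
Let $1/2\le p\le2$, $a>0$, $c\ge0$ and $a+c\ge1$. If $u$ is the support function of a body, then so is the function $\tilde u$ given by $e^{p\tilde u}=ae^{pu}+c$.
\end{lem}
\begin{proof}
Put $\chi=e^{pu}$, $\tilde\chi=a\chi+c$ and $q=2/p-1\ge0$. By \eqref{sch}, as bilinear forms,
$$\chi R=\frac1p\nabla_0^2\chi-\frac{(p-1)\,d\chi\otimes d\chi+\frac12|d\chi|_0^2\,g_0}{p^2\chi}+\frac12\left(\chi-\chi^{-q}\right)g_0 .$$
The numerator in the middle term is nonnegative because $p\ge1/2$, and $a^2/\tilde\chi\le a/\chi$. By the convexity of $x^{-q}$,
$$\tilde\chi^{-q}\le(a+c)^{-q-1}(a\chi^{-q}+c)\le a\chi^{-q}+c .$$
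Hence $\tilde\chi\tilde R\ge a\chi R>0$.
\end{proof}

\subsection*{Some identities}

Let $N_j=\partial E_j/\partial R$ be the Newton tensors, with $N_0=0$. They are divergence free, since $R$ is Codazzi (cf.\ \cite{Via}), and $N_j>0$ for $1\le j\le n$ when $R>0$. They satisfy
\begin{equation}\label{newton}
\tr N_j=jE_{j-1},\qquad N_j\cdot R=jE_j,\qquad N_mR=E_mI-\frac{n-m}{m+1}N_{m+1}.
\end{equation}

\begin{lem}\label{ident}
We have $\nabla f=-fv$ and
\begin{equation}\label{hess}
\nabla^2f=sI-fR,\qquad \nabla s=-(R+I)\nabla f .
\end{equation}
For every smooth function $w$ and $0\le j\le n$,
\begin{equation}\label{mink}
j\int w\,(fE_j-sE_{j-1})\,dv=-\int fN_j(\nabla w,v)\,dv .
\end{equation}
If $\partial_tu=\sigma$, then the volume element and the endomorphism $R$ vary by
\begin{equation}\label{var}
\partial_t\,dv=-n\sigma\,dv,\qquad \partial_tR=\nabla^2\sigma+\sigma(2R+I).
\end{equation}
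\end{lem}
\begin{proof}
The Hessians of $g$ and $g_0$ are related by
$$\nabla^2w=\nabla_0^2w+du\otimes dw+dw\otimes du-\langle du,dw\rangle_0\,g_0 .$$
For $w=f$, this and \eqref{sch} give $\nabla^2f=-f\,{\rm Sch}_g+\frac f2(|v|^2+f^{-2})g$, which is the first formula in \eqref{hess}. The second follows by differentiating $2fs=|\nabla f|^2+1-f^2$. Consequently ${\rm div}(N_j\nabla f)=j(sE_{j-1}-fE_j)$, and \eqref{mink} is an integration by parts. Finally, \eqref{sch} gives $\partial_t{\rm Sch}_g=\nabla^2\sigma$ as bilinear forms, while $\partial_tg=-2\sigma g$. This yields \eqref{var}.
\end{proof}

\section{A flow with arbitrary center}

\subsection*{The speed}

On positive definite matrices consider
$$F=\frac{E_{m+1}}{E_m},\qquad \dot F=\frac{\partial F}{\partial R}=\frac{N_{m+1}-FN_m}{E_m},\qquad T=\tr\dot F .$$
The function $F$ is homogeneous of degree one and lies between the extreme eigenvalues of $R$. It is well known that $\dot F>0$, and that both $F$ and $R\mapsto1/F(R^{-1})$ are concave; see \cite{And}. From \eqref{newton} and the identity $N_j\cdot R^2=nE_1E_j-(n-j)E_{j+1}$ we get
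\begin{equation}\label{T}
(T-1)E_m=m\,(E_m-FE_{m-1}),\qquad \dot F\cdot R^2=(n-m)F^2-(n-m-1)\frac{E_{m+2}}{E_m},
\end{equation}
where the last term is absent if $m=n-1$. Newton's inequalities then imply
\begin{equation}\label{bounds}
1\le T\le m+1,\qquad F^2\le\dot F\cdot R^2\le(n-m)F^2 .
\end{equation}

The concavity of $1/F(R^{-1})$ has two consequences that we shall use. First, for symmetric $B$,
\begin{equation}\label{invc}
\ddot F(B,B)+2\,\dot F\cdot(BR^{-1}B)\ \ge\ \frac2F\,(\dot F\cdot B)^2 .
\end{equation}
Second, in an eigenbasis of $R$ the numbers $\dot F^{ii}R_i^2$ are ordered like the $R_i$. So by \eqref{bounds},
\begin{equation}\label{top}
\dot F^{11}R_1^2\ge F^2/n\qquad\text{if $R_1$ is the largest eigenvalue.}
\end{equation}

We study the equation
\begin{equation}\label{flow}
\partial_tu=\sigma:=fF(R)-s .
\end{equation}
By Theorem \ref{dic}, it moves $\partial K$ with normal speed $fE_{k-1}(\kappa-1)/E_k(\kappa-1)-s$. This is the flow introduced by Hu, Li and Wei. Taking $w=1$ and $j=m+1$ in \eqref{mink} we find $\int\sigma E_m\,dv=0$, so $r_k$ is constant along it.

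\begin{teo}[\cite{HLW}]\label{hlw}
If $o$ is an interior point of the body $K$, then the solution of \eqref{flow} starting at $K$ exists for all $t\ge0$, consists of bodies, and converges smoothly to a geodesic ball.
\end{teo}

\subsection*{Existence and convergence}

\begin{teo}\label{exist}
The conclusion of Theorem \ref{hlw} holds for every body $K$, wherever $o$ lies.
\end{teo}
\begin{proof}
Equation \eqref{flow} is parabolic, so it has a maximal solution with $R>0$ on some interval $[0,t_*)$. We shall prove that $t_*=\infty$ and that $o$ enters the body in finite time.

At a spatial maximum of $u$ we have $R\le(s/f)I$, so $\sigma\le0$. Likewise $\sigma\ge0$ at a minimum. Hence $u$ stays between its initial extreme values, and $V\le\cosh(\max u)$. By \eqref{fvs}, the quantities $f$, $1/f$, $V$ and $|v|$ are bounded independently of $t$.

By \eqref{hess} and the Codazzi equation, $\nabla^2s=-\nabla_{\nabla f}R-(R+I)(sI-fR)$. Inserting this in \eqref{var} gives
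\begin{equation}\label{evR}
\partial_tR=f\nabla^2F+df\otimes dF+dF\otimes df+\nabla_{\nabla f}R+(VI+fR)(FI-R).
\end{equation}
Let $\cP=\partial_t-f\dot F^{ij}\nabla_i\nabla_j-\nabla_{\nabla f}$. Contracting \eqref{evR} with $\dot F$,
\begin{equation}\label{evF}
\cP F=2\dot F(\nabla f,\nabla F)+VF(T-1)+f\,(F^2-\dot F\cdot R^2).
\end{equation}
The maximum principle and \eqref{bounds} now give a constant $C_0$, independent of $t$, with
\begin{equation}\label{Fb}
\frac1{C_0(1+t)}\le F\le C_0e^{C_0t}.
\end{equation}

Assume that $t_*<\infty$, and let $C$ denote constants that may depend on $t_*$. In an orthonormal eigenbasis of $R$, the Codazzi and Gauss equations give
$$\nabla_1\nabla_1R_{ii}=\nabla_i\nabla_iR_{11}+(1+R_1+R_i)(R_i-R_1).$$
Writing $f_1=\nabla_1f$ and $F_1=\nabla_1F$, we obtain from \eqref{evR}
\begin{equation}\label{ev11}
\begin{split}
\cP R_{11}={}&f\ddot F(\nabla_1R,\nabla_1R)+2f_1F_1\\
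&+f\left(\dot F\cdot R^2+F-T(R_1^2+R_1)\right)+(V+fR_1)(F-R_1).
\end{split}
\end{equation}
When applying the maximum principle to an extreme eigenvalue, we extend its eigenvector by parallel transport along radial geodesics, as usual.

We first bound the largest eigenvalue $R_1$. Since $F$ is concave and $R_1\ge F$, \eqref{ev11} gives $\cP R_{11}\le2f_1F_1+C-fR_1^2$. Put $\Lambda=2\sup F$ and $Y=\nabla F/(\Lambda-F)$, and consider a maximum of $\log R_1-\frac12\log(\Lambda-F)$ attained at a positive time. There $\nabla R_{11}/R_1=-Y/2$, so by \eqref{evF} and \eqref{Fb}
$$0\le\frac{C|Y_1|}{R_1}+\dot F(\nabla f,Y)-\frac f4\dot F(Y,Y)+C-fR_1 .$$
By \eqref{top} and \eqref{Fb}, the first term is at most $\frac f8\dot F^{11}Y_1^2+C$. The second is at most $\frac f8\dot F(Y,Y)+C$, because $T\le m+1$. Thus $R_1\le C$ at that point, and therefore $R\le CI$ on $[0,t_*)$.

Next let $R_1$ be the smallest eigenvalue, and put $b=R^{-1}$. By the Codazzi equation, with $B=\nabla_1R$,
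$$-R_1^2\,\cP b^{11}=\cP R_{11}+2f\,\dot F\cdot(BR^{-1}B).$$
In view of \eqref{invc}, the terms on the right that involve derivatives of $R$ add up to at least
$$\frac{2fF_1^2}F+2f_1F_1\ \ge\ -\frac12f|v|^2F\ \ge\ -VF .$$
This loss is cancelled by the term $VF$ in \eqref{ev11}. The remaining terms are at least $-CR_1$, since $R_1\le F\le C$. So $\cP b^{11}\le Cb^{11}$, and $R\ge I/C$ on $[0,t_*)$.

Equation \eqref{flow} is thus uniformly parabolic on $[0,t_*)$, and it is concave in the second derivatives, which are bounded. The Evans--Krylov and Schauder estimates \cite{Kry} let us continue the solution beyond $t_*$. This contradiction shows that $t_*=\infty$.

Finally, as long as $\min u\le0$, at a minimum point we have $s\le0$ and $f\ge1$. There $\partial_tu\ge F\ge1/(C_0(1+t))$, which is not integrable. Hence $u>0$ after a finite time, and from that moment on Theorem \ref{hlw} applies.
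\end{proof}

\section{Weighted Alexandrov--Fenchel inequalities}

For $p>0$ and a body $K$, set
$$P(K)=\int_{\S^n}E_m\,dv,\qquad \cG(K)=\int_{\S^n}(1-f^p)\,E_m\,dv .$$
By Theorem \ref{dic}, $\cG(K)$ is the left side of \eqref{intro}.

\subsection*{A monotonicity formula}

Introduce the functions
\begin{equation}\label{Phi}
\beta=\frac p2f^{p-2}+\Big(1-\frac p2\Big)f^p-1,\qquad \Phi=pf^{p-1}s+f^p-1=\beta+\frac p2f^p|v|^2 .
\end{equation}
By Bernoulli's inequality, $\beta\ge0$ if $p\le2$, while $\beta<0$ if $p>2$ and $f\ne1$.

\begin{lem}\label{first}
For any deformation $\partial_tu=\sigma$ we have $\frac d{dt}\cG=\int\sigma\cE\,dv$, where
\begin{equation}\label{E}
\cE=(2m-n+c_0f^p)E_m-m\Phi E_{m-1}-p(p-1)f^pN_m(v,v)
\end{equation}
and $c_0=n-2m+p(m+1)$.
\end{lem}
\begin{proof}
By \eqref{var}, \eqref{newton} and two integrations by parts,
\begin{equation}\label{gen}
\frac d{dt}\int wE_m\,dv=\int\Big(w_tE_m+\sigma\big[N_m\cdot\nabla^2w+w\big((2m-n)E_m+mE_{m-1}\big)\big]\Big)dv .
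\end{equation}
For $w=1-f^p$ we have $w_t=pf^p\sigma$, and \eqref{hess} gives
$$N_m\cdot\nabla^2w=pmf^pE_m-pmf^{p-1}sE_{m-1}-p(p-1)f^pN_m(v,v).$$
Collecting terms we get \eqref{E}.
\end{proof}

The next identity is the main step of the paper.

\begin{teo}\label{mono}
Along the flow \eqref{flow}, for every $p>0$,
\begin{equation}\label{formula}
\frac d{dt}\cG=\int f\beta\,(T-1)E_m\,dv+p\int f^{p+1}Q(v,v)\,dv,
\end{equation}
where
$$Q=E_m\Big(\frac{T+1}2\,I+(p-1)\dot F\Big)+\frac{N_{m+1}}{m+1}.$$
In particular, if $1/2\le p\le2$, then
\begin{equation}\label{diss}
\frac d{dt}\cG\ \ge\ \frac p2\int f^{p+1}|v|^2E_m\,dv .
\end{equation}
\end{teo}
\begin{proof}
We integrate $\sigma=fF-s$ against the three terms of \eqref{E} in turn.

Since $\sigma E_m=fE_{m+1}-sE_m$, formula \eqref{mink} with $j=m+1$ and $w=2m-n+c_0f^p$ gives
\begin{equation}\label{t1}
\int\sigma\,(2m-n+c_0f^p)E_m\,dv=\frac{p\,c_0}{m+1}\int f^{p+1}N_{m+1}(v,v)\,dv .
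\end{equation}

For the second term, \eqref{T} lets us write
\begin{equation}\label{split}
-m\sigma E_{m-1}=f(T-1)E_m-m(fE_m-sE_{m-1}).
\end{equation}
By \eqref{hess} we have $\nabla s=f(R+I)v$, and so
$$\nabla\Phi=pf^pRv-p(p-1)f^{p-1}s\,v .$$
Multiplying \eqref{split} by $\Phi$ and applying \eqref{mink} with $j=m$ and $w=\Phi$,
\begin{equation}\label{t2}
\begin{split}
-m\int\sigma\Phi E_{m-1}\,dv={}&\int f\Phi\,(T-1)E_m\,dv+p\int f^{p+1}N_m(Rv,v)\,dv\\
&-p(p-1)\int f^ps\,N_m(v,v)\,dv .
\end{split}
\end{equation}

The third term contributes
\begin{equation}\label{t3}
-p(p-1)\int f^{p+1}F\,N_m(v,v)\,dv+p(p-1)\int f^ps\,N_m(v,v)\,dv .
\end{equation}

The integrals containing $s$ in \eqref{t2} and \eqref{t3} cancel. What is left is
$$\frac d{dt}\cG=\int f\Phi\,(T-1)E_m\,dv+p\int f^{p+1}\Big(\frac{c_0N_{m+1}}{m+1}+N_mR-(p-1)FN_m\Big)(v,v)\,dv .$$
Now $c_0-(n-m)=(p-1)(m+1)+1$. Hence, by \eqref{newton}, the tensor in parentheses equals
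$$E_mI+\frac{N_{m+1}}{m+1}+(p-1)(N_{m+1}-FN_m)=E_m\big(I+(p-1)\dot F\big)+\frac{N_{m+1}}{m+1}.$$
Substituting $\Phi=\beta+\frac p2f^p|v|^2$ we arrive at \eqref{formula}.

If $p\le2$, the first integral in \eqref{formula} is nonnegative, because $T\ge1$. If $p\ge1/2$, then $0\le\dot F\le TI$ gives $(p-1)\dot F\ge-\frac T2I$, and so $Q\ge\frac12E_mI$. This proves \eqref{diss}.
\end{proof}

\subsection*{The inequalities}

\begin{teo}\label{weighted}
Let $1/2\le p\le2$, let $K$ be a body, let $o\in\H^{n+1}$ be any point, and put $r=r_k(K)$. Then
\begin{equation}\label{star}
\cG(K)\le(1-e^{-pr})\,J(r),
\end{equation}
with equality if and only if $K$ is a ball centered at $o$. Moreover,
\begin{equation}\label{AF}
P(K)\ge J(r).
\end{equation}
\end{teo}

Inequality \eqref{AF} is due to Andrews, Chen and Wei \cite{ACW}. We include the short argument, which is the one in \cite{HLW}.

\begin{proof}
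Run the flow \eqref{flow} from $K$. By Theorem \ref{exist} it converges smoothly to a ball, whose radius is $r$ since $r_k$ is preserved. The right side of \eqref{diss} is integrable in time and converges, so its limit is zero. Hence $v\equiv0$ in the limit, and the limit ball is centered at $o$. On this ball $\cG=(1-e^{-pr})J(r)$ and $P=J(r)$.

As $\cG$ is nondecreasing, \eqref{star} follows. If equality holds, then $\cG$ is constant in time. By \eqref{diss} this forces $v\equiv0$ at $t=0$, so $u$ is constant.

Finally, \eqref{gen}, \eqref{split} and \eqref{mink}, all with $w=1$, give
$$\frac d{dt}P=m\int\sigma E_{m-1}\,dv=-\int f(T-1)E_m\,dv\le0,$$
which proves \eqref{AF}.
\end{proof}

The upper bound on $p$ is not a defect of the method.

\begin{teo}\label{sharp}
Let $p>2$ and $1\le k\le n-1$. Then every ball centered at $o$ is a smooth limit of bodies that violate \eqref{star}.
\end{teo}
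\begin{proof}
Fix $r>0$ and let $R_0=(e^{2r}-1)/2$. Take a nonconstant function $Y$ with $\Delta Y=-\lambda Y$ for the round metric $e^{-2r}g_0$. For small $\varepsilon$, let $K_\varepsilon$ be the body with support function $r+\varepsilon Y$. Put $r_\varepsilon=r_k(K_\varepsilon)$ and
$$D(\varepsilon)=\cG(K_\varepsilon)-(1-e^{-pr_\varepsilon})J(r_\varepsilon).$$
Let $M(r)$ be the constant value of $\cE/E_m$ on the ball of radius $r$ about $o$. Lemma \ref{first}, applied to concentric balls, shows that $\frac d{dr}\big[(1-e^{-pr})J\big]=MJ$. Together with \eqref{varW} this gives
$$D'(\varepsilon)=\int Y\Big(\frac{\cE}{E_m}-M(r_\varepsilon)\Big)E_m\,dv .$$
In particular $D(0)=D'(0)=0$. Also $dr_\varepsilon/d\varepsilon=0$ at $\varepsilon=0$, since $Y$ has mean zero. By \eqref{var}, the derivative of $E_{m-1}/E_m$ at $\varepsilon=0$ is $R_0^{-2}(\lambda/n-2R_0-1)Y$. The terms of \eqref{E} that contain $v$ are $O(\varepsilon^2)$. Therefore
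$$D''(0)=\Big(-\frac{m\beta}{nR_0^2}\,\lambda+C\Big)R_0^m\int Y^2\,dv,$$
where $\beta$ is evaluated at $f=e^{-r}$ and $C$ does not depend on $\lambda$. Since $m\ge1$ and $\beta<0$, we get $D''(0)>0$ for large $\lambda$.
\end{proof}

\section{The Brunn--Minkowski inequality}

We can now prove the result announced in the introduction.

\begin{teo}\label{main}
Let $n\ge2$, $1\le k\le n$ and $1/2\le p\le2$. Let $K\subset\H^{n+1}$ be a body, and let $B$ be a closed ball with any center and any radius $\ell\ge0$. If $a,b>0$ and $a+b\ge1$, then
\begin{equation}\label{BM}
e^{p\,r_k(a\cdot K+_pb\cdot B)}\ \ge\ a\,e^{p\,r_k(K)}+b\,e^{p\ell}.
\end{equation}
Equality holds if and only if $K$ is a ball concentric with $B$.
\end{teo}
\begin{proof}
Take the center of $B$ as the origin, and put $c=be^{p\ell}$, so that $a+c\ge1$. For $t\in[0,1]$ let
$$a_t=1-t+ta>0,\qquad \chi_t=a_te^{pu_K}+tc .$$
Since $a_t+tc\ge1$, Lemma \ref{adm} provides bodies $K_t$ whose support functions satisfy $e^{pu_t}=\chi_t$. They join $K_0=K$ to $K_1=a\cdot K+_pb\cdot B$. We have
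$$\partial_t\chi_t=\alpha\chi_t+\gamma,\qquad \alpha=\frac{a-1}{a_t},\qquad \gamma=\frac c{a_t},$$
with $\gamma>0$ and $\alpha+\gamma\ge0$. Thus the speed of the deformation is $(\alpha+\gamma f^p)/p$.

Put $x(t)=e^{p\,r_k(K_t)}$ and $J=J(r_k(K_t))$. By \eqref{varW} and both inequalities of Theorem \ref{weighted},
$$x'=\frac xJ\Big((\alpha+\gamma)P(K_t)-\gamma\,\cG(K_t)\Big)\ \ge\ x\Big(\alpha+\gamma-\gamma\Big(1-\frac1x\Big)\Big)=\alpha x+\gamma .$$
The function $y(t)=a_tx(0)+tc$ satisfies $y'=\alpha y+\gamma$ and $y(0)=x(0)$. Hence $(x-y)/a_t$ is nondecreasing, and $x(1)\ge y(1)$, which is \eqref{BM}.

If $x(1)=y(1)$, then equality holds in \eqref{star} for every $K_t$, and in particular for $K$. So $K$ is a ball centered at $o$. The converse is clear from \eqref{sum}.
\end{proof}

The infinitesimal form of \eqref{conj} is an inequality of Minkowski type, and for a ball it reads as follows.

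\begin{cor}
In the setting of Theorem \ref{main}, with $r=r_k(K)$,
$$\int_{\partial K}\Big(e^{p(u_B-u_K)}-1\Big)E_k(\kappa-1)\,dA\ \ge\ \Big(e^{p(\ell-r)}-1\Big)J(r).$$
Equality holds if and only if $K$ is a ball concentric with $B$.
\end{cor}
\begin{proof}
With the origin at the center of $B$, the left side is $(e^{p\ell}-1)P(K)-e^{p\ell}\cG(K)$. Apply Theorem \ref{weighted}.
\end{proof}

\begin{remark}
{\rm Since the center of $B$ is unrestricted, Theorem \ref{main} can be iterated. For instance, if $B_1,\dots,B_N$ are arbitrary balls of radii $\ell_1,\dots,\ell_N$ and $b_i>0$, then the body $\Omega=K+_pb_1\cdot B_1+_p\dots+_pb_N\cdot B_N$ satisfies $e^{p\,r_k(\Omega)}\ge e^{p\,r_k(K)}+\sum_ib_ie^{p\ell_i}$.}
\end{remark}

\bigskip

\noindent{\bf A final remark:} two parts of the conjecture of Li and Xu are not reached by this argument. For $k=0$ the quotient $E_{m+1}/E_m$ does not exist, so the flow \eqref{flow} is not available. For a general second body $L$, the proof loses the fact that $L$ is stationary under the flow. Both bodies then have to move, and their curvature terms carry the different weights $e^{-u_K}$ and $e^{-u_L}$. We have not been able to control the resulting error.

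\end{document}
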